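# Exact Memory-Load Tradeoffs of Coded Placement for Decentralized Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study decentralized coded caching, in which $K$ users fill their caches from a library of $N$ files independently and by the same random rule. We first show that such a placement can attain the load of the centralized Maddah-Ali–Niesen scheme, for every $K$ and every cache size. To our knowledge, this was previously known only for at most three users, or for small and large caches. For $N\ge K$, we prove a matching converse for all placements that encode each file on its own, linearly or not, and thus obtain the exact tradeoff for this class. We then extend our results to systems with offline users and to certain placements that mix files. Our placement depends on the number of users, and we show that this dependence cannot be removed within the class.

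## I. Introduction

Coded caching uses the memories at the receivers of a broadcast link to make one transmission useful to many of them. The original scheme of Maddah-Ali and Niesen [1] is *centralized*: the server knows who the $K$ users will be and gives each a different role. Their *decentralized* scheme [2] instead has each user store a random subset of the library. This raises the load, by a factor that can reach $1.5$ [3], and the loss is unavoidable when the caches hold uncoded bits [4]. It is natural to ask whether coding in the caches can remove it.

Two lines of work bear on this question. Wei and Ulukus [5] and Reisizadeh, Maddah-Ali and Mohajer [6] lowered the decentralized load by erasure coding the files, and the latter reached the centralized load for small and large caches. Subspace precoding was then shown to reach it at every cache size when $K=3$ [7], leaving the case of general $K$ open. Separately, Ma and Tuninetti [8] introduced the *hotplug* model, in which the active users are an unknown subset of a known population (see also [9]). The corresponding question there is whether the offline users must increase the load.

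In this paper, we show that decentralized placement attains the load of [1] for *every* $K$ and every cache size, and that the same holds with any number of offline users. For $N\ge K$, we also show that this load is optimal among all placements that encode the files separately, even centralized and nonlinear ones. This converse extends the optimality of [1] under uncoded placement [4], [10], and we are not aware of an earlier proof of it.

The converse does need some restriction, since mixing different files in a cache can help when $N$ is small [1], [11]. Section V covers two families of such schemes. We do not determine the optimum over completely unrestricted schemes, which to our knowledge is open even in the centralized model.

Our results concern the load rather than the file size. The construction uses $\binom Kt$ field symbols per file, the same number of pieces as [1].

## II. Model and Definitions

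### A. The Caching Model

A server holds independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. User $k\in\{1,\dots,K\}$ has a *label* $A_k$ from a finite set, and $A=(A_1,\dots,A_K)$ is independent of the files. The system runs in three steps:

- *Placement:* User $k$ stores $Z_k=\phi(A_k,W_1,\dots,W_N)$.
- *Delivery:* Given demands $d\in\{1,\dots,N\}^K$, the server broadcasts a function $X$ of $A$, $d$ and the files.
- *Decoding:* User $k$ estimates $W_{d_k}$ from $(Z_k,X,A,d)$.

The scheme is *centralized* if $A_k=k$, and *decentralized* if the labels are i.i.d. As usual, the labels are made public at delivery time. In our scheme their length does not grow with $F$.

**Definition 1.** A load $R$ is *achievable* at memory $M\in[0,N]$ if, for every $\epsilon>0$, there is a scheme (for some $F$) with the following properties: each cache has at most $(M+\epsilon)F$ bits, each broadcast has at most $(R+\epsilon)F$ bits, and for each $d$, all users decode correctly with probability at least $1-\epsilon$.

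### B. Separable Class of Placements

**Definition 2.** A placement is *separable* if $Z_k=(Z_{k,1},\dots,Z_{k,N})$, where $Z_{k,n}=\phi_n(A_k,W_n)$ for arbitrary functions $\phi_n$.

This class contains uncoded placement, as well as file-by-file erasure coding and subspace precoding. It allows memory to be divided unevenly among the files, and it puts no constraint on delivery. We write $R^*_{\rm dec}$ and $R^*_{\rm cen}$ for the smallest loads achievable with separable placement in the two models.

### C. Benchmark Loads

Let $\mu=M/N$ and $\tau=K\mu$. For integers $0\le t\le K$ and $1\le D\le K$, define
$$
r_{K,D}(t)=\frac{\binom K{t+1}-\binom{K-D}{t+1}}{\binom Kt}=\sum_{i=1}^D\frac{\binom{K-i}t}{\binom Kt}. \tag{1}
$$
Extend this to $[0,K]$ by linear interpolation, and by zero beyond $K$. We abbreviate $r_K=r_{K,K}$, so that $r_K(t)=\frac{K-t}{t+1}$ at the integers. This is the load of [1].

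Under uncoded placement, it is shown in [4] that the optimal centralized load is $r_{K,\min(K,N)}(\tau)$, whereas the optimal decentralized load is
$$
\sum_{i=1}^{\min(K,N)}(1-\mu)^i. \tag{2}
$$
Table I lists our results.

**Table I.** Overview of the results.

| Result | Users | Class of schemes | Conclusion |
|---|---|---|---|
| Theorem 3 | i.i.d. labels | Separable | Optimum is $r_K(\tau)$ for $N\ge K$ |
| Theorem 7 | Any $K$ out of $U$ | Separable | Optimum is $r_K(\tau)$ for $N\ge K$ |
| Corollary 8 | i.i.d. labels | Files mixed within blocks | Optimum is $r_K(\tau)$ with at least $K$ blocks |
| Theorem 9 | i.i.d. labels | Any placement, request-only delivery | Optimum tends to $r_K(\tau)$ as $N\to\infty$ |
| Corollary 10 | At most $K$ | Separable | Load never exceeds the uncoded optimum |
| Theorem 11 | Two or three | Separable | No placement is optimal for both if $\frac13<\mu<\frac23$ |

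### D. Statement of First Main Result

**Theorem 3.** *For all $K$, $N$ and $M\in[0,N]$,*
$$
R^*_{\rm dec}\le r_{K,\min(K,N)}(\tau). \tag{3}
$$
*Moreover, if $N\ge K$, then*
$$
R^*_{\rm dec}=R^*_{\rm cen}=r_K(\tau). \tag{4}
$$

*Proof.* See Section III. ∎

### E. Comparison with Uncoded Placement and Existing Work

Table II gives examples of the improvement over (2).

**Table II.** Optimal decentralized loads for $N\ge K$.

| $K$ | $\mu$ | Uncoded placement | Separable placement |
|---|---|---|---|
| 4 | 1/2 | 0.94 | 0.67 |
| 10 | 1/5 | 3.57 | 2.67 |
| 100 | 1/50 | 42.50 | 32.67 |

The first row shows why four users are harder than three. When $t=1$ or $t=K-1$, generic subspaces of a file overlap in the same pattern as the caches in [1]. For $K=3$, these are the only nontrivial values of $t$. For $K=4$ and $t=2$, any two caches in [1] share one sixth of each file. Independent random subsets share a quarter, and generic subspaces share nothing.

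Theorem 3 also has a consequence for unrestricted schemes. Yu, Maddah-Ali and Avestimehr [12] proved that for $K\le5$ and fixed $\mu$, the unrestricted centralized optimum tends to $r_K(\tau)$ as $N\to\infty$. A decentralized scheme yields a centralized one by fixing the labels that minimize the sum of the error probabilities over all demands. Hence, by (3), the unrestricted decentralized optimum has the same limit for $K\le5$.

### F. Discussion of the Proof of Theorem 3

The scheme of [1] cuts each file into pieces indexed by sets of $t$ users, which seems to require knowing the users in advance. We postpone the cutting until delivery.

We regard a file as an alternating $t$-linear form on $\mathbb F_q^K$. Each user draws a random vector and stores the form with that vector inserted as one argument. The $K$ vectors are a basis with high probability. The values of the form on the $t$-subsets of *that* basis then serve as the pieces, and each user holds exactly the pieces whose index contains it. Exterior powers play a related role in regenerating codes, where they allow constructions to be extended to any number of nodes [13], [14].

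For the converse, we rotate $K$ files among the users, so that each user decodes them consecutively from its own starting point. The terms contributed by the different users then add up exactly by the chain rule. Decoding successively from several broadcasts is a standard technique [12], [15], and the lines (9) below were obtained in [12] for unrestricted schemes in a limited range of parameters.

## III. Proof of Theorem 3

### A. Converse Bound

We assume only that the labels are independent of the files, so the argument covers both models. Let $N\ge K$, and fix a scheme as in Definition 1 with $\epsilon\le\frac12$.

We measure entropy in units of $F$ bits. Write $M'=M+\epsilon$, $R'=R+\epsilon$ and $\delta=\epsilon+H_2(\epsilon)$, where $H_2$ is the binary entropy function in bits. Fano's inequality gives
$$
H(W_{d_k}\mid Z_k,X,A)\le\delta \tag{5}
$$
for every demand $d$ and every user $k$.

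Choose distinct indices $n_1,\dots,n_K$, and set $V_j=W_{n_j}$. For $i=1,\dots,K$, let $X_i$ be the broadcast when each user $k$ requests $V_{k+i-1}$, with the index taken cyclically. We write $V_a^b=(V_a,\dots,V_b)$, $V^b=V_1^b$ and $X^i=(X_1,\dots,X_i)$.

**Lemma 4.** *Let $\Omega$ be a random variable that includes $A$ and is independent of $V^K$. Suppose that each $X_i$ is a function of $(V^K,\Omega)$. Then, for every $s\in\{1,\dots,K\}$,*
$$
\sum_{k=1}^K I(Z_k;V_k^K\mid V^{k-1},\Omega)\ \ge\ s(K+1)-\frac{s(s+1)}2(R'+1)-K^2\delta. \tag{6}
$$

*Proof.* We leave the conditioning on $\Omega$ implicit. Fix $k$, and let $m_k=\min(s,K-k+1)$. Given $V^{k-1}$, the sequence
$$
X_1,\ V_k,\ X_2,\ V_{k+1},\ \dots,\ X_{m_k},\ V_{k+m_k-1}
$$
is a function of $V_k^K$. We apply the chain rule in this order and discard the non-negative terms belonging to the broadcasts:
$$
\begin{aligned}
I(Z_k;V_k^K\mid V^{k-1})
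&\ge\sum_{i=1}^{m_k}I(Z_k;V_{k+i-1}\mid V^{k+i-2},X^i)\\
&\ge\sum_{i=1}^{m_k}\Big(H(V_{k+i-1}\mid V^{k+i-2},X^i)-\delta\Big).
\end{aligned} \tag{7}
$$
The second step uses (5), since user $k$ decodes $V_{k+i-1}$ from $X_i$.

Now sum (7) over $k$. A given $i\le s$ appears for $k=1,\dots,K-i+1$, and its entropy terms add up to
$$
\sum_{j=i}^K H(V_j\mid V^{j-1},X^i)=H(V_i^K\mid V^{i-1},X^i)\ge (K-i+1)-iR'.
$$
Here we used the independence of the files and $H(X^i)\le iR'$. Summing over $i=1,\dots,s$ gives (6), as $\delta$ is subtracted at most $K^2$ times. ∎

Let $\Omega$ consist of $A$ and all files other than $V_1,\dots,V_K$. The hypotheses of Lemma 4 then hold for any delivery rule. For a separable placement, independence of the files gives
$$
I(Z_k;V_k^K\mid V^{k-1},\Omega)=\sum_{j=k}^K H(Z_{k,n_j}\mid A), \tag{8}
$$
and also $\sum_{n=1}^N H(Z_{k,n}\mid A)=H(Z_k\mid A)\le M'$.

Averaged over all choices of $(n_1,\dots,n_K)$, the right-hand side of (8) is therefore at most $(K-k+1)M'/N$. The average of the left-hand side of (6) is thus at most $K(K+1)M'/(2N)$. Letting $\epsilon\to0$ and rearranging, we obtain
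$$
R\ge\frac{(K+1)(2s-\tau)}{s(s+1)}-1,\qquad s=1,\dots,K. \tag{9}
$$

The right-hand side is affine in $\tau$. It equals $\frac{K-s+1}{s}=r_K(s-1)$ at $\tau=s-1$, and $\frac{K-s}{s+1}=r_K(s)$ at $\tau=s$. Choosing $s$ with $\tau\in[s-1,s]$ gives $R\ge r_K(\tau)$.

### B. Achievability Bound

We first let $\tau=t$ be an integer. Let $q$ be a power of two, and let $E=\mathbb F_q^K$.

#### 1) Representing the files

An *alternating $t$-form* is a multilinear map $w:E^t\to\mathbb F_q$ that vanishes whenever two of its arguments are equal. A $0$-form is a scalar. In characteristic two, an alternating form does not depend on the order of its arguments.

We use the following standard fact. For any basis of $E$, evaluation on the $t$-element subsets of that basis is a bijection from the alternating $t$-forms to $\mathbb F_q^{\binom Kt}$. Using the standard basis, we may therefore view a file of $F=\binom Kt\log_2q$ bits as an alternating $t$-form.

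#### 2) Placement rule

Each user draws its label uniformly from $E$. A user with label $a\ne0$ extends $a$ to a basis $a,e_2,\dots,e_K$, by a rule depending only on $a$. For each file, it stores the values on those $t$-subsets of this basis that contain $a$. If $a=0$ or $t=0$, it stores nothing. This placement is separable and decentralized.

**Lemma 5.** *Each user stores at most $MF$ bits. If $t\ge1$, then a user with label $a$ can compute $W_n(a,v_2,\dots,v_t)$ for every $n$ and all $v_2,\dots,v_t\in E$.*

*Proof.* For $a\neq0$ and $t\ge1$, the fraction of each file stored is $\binom{K-1}{t-1}/\binom Kt=t/K=\mu$. Expand $v_2,\dots,v_t$ in the basis $a,e_2,\dots,e_K$, and use multilinearity. Each resulting term either has a repeated argument and vanishes, or is a known multiple of a stored value. If $a=0$, the value to be computed is zero. ∎

#### 3) A sufficient condition for delivery to succeed

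For later use, we allow fewer than $K$ users to be active.

**Lemma 6.** *Suppose that the active users have linearly independent labels and request $D$ distinct files. Then there is a broadcast of $r_{K,D}(t)F$ bits, involving only the requested files, from which every active user decodes without error.*

*Proof.* Let $\mathcal D$ be the set of requested indices. By linear independence, for each $n\in\mathcal D$ there is a linear map $\beta_n:E\to\mathbb F_q$ with
$$
\beta_n(A_k)=\mathbf 1\{d_k=n\}\quad\text{for every active user }k. \tag{10}
$$
These maps, and the basis chosen below, are selected by a fixed rule from the labels and demands, so all users know them. Define the multilinear map
$$
G(v_0,\dots,v_t)=\sum_{n\in\mathcal D}\sum_{i=0}^t\beta_n(v_i)\,W_n(v_0,\dots,\widehat{v_i},\dots,v_t), \tag{11}
$$
where the hat marks an omitted argument. If $v_i=v_j$ with $i\ne j$, then for each $n$, terms $i$ and $j$ are equal and cancel, and all other terms vanish. Thus $G$ is an alternating $(t+1)$-form.

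The common kernel of the maps $\beta_n$ has dimension at least $K-D$. Choose a basis of $E$ with $K-D$ of its vectors in this kernel. By (11), $G$ vanishes on every $(t+1)$-subset of those $K-D$ vectors. The server broadcasts its values on the other
$$
\binom K{t+1}-\binom{K-D}{t+1}
$$
subsets of size $t+1$. This determines $G$ and takes $r_{K,D}(t)F$ bits.

To decode, user $k$ sets $v_0=A_k$ in (11). By (10),
$$
W_{d_k}(v_1,\dots,v_t)=G(A_k,v_1,\dots,v_t)-\sum_{n\in\mathcal D}\sum_{i=1}^t\beta_n(v_i)\,W_n(A_k,v_1,\dots,\widehat{v_i},\dots,v_t).
$$
The first term is known from the broadcast, and the sum is known by Lemma 5. Evaluating on the $t$-subsets of the standard basis recovers the file. ∎

When the $K$ labels form a basis, the values of $G$ on its $(t+1)$-subsets are the multicast sums of [1]. The values that we omit correspond to the redundant sums identified in [4].

#### 4) Completing the achievability proof

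The span of $A_1,\dots,A_{k-1}$ contains $A_k$ with probability at most $q^{k-1-K}$. Hence,
$$
\mathbb P(\text{the labels are linearly dependent})\le\sum_{k=1}^Kq^{k-1-K}<\frac1{q-1}. \tag{12}
$$
On this event the server sends zeros and we count an error. The error probability is below $\epsilon$ once $q$ is large. Otherwise we apply Lemma 6. Since $D\le\min(K,N)$ and (1) is non-decreasing in $D$, this proves (3) for integer $\tau$.

For $\tau=(1-\lambda)t+\lambda(t+1)$ with $0<\lambda<1$, split each file into two parts whose relative sizes are arbitrarily close to $1-\lambda$ and $\lambda$. Treat the first part as a collection of $t$-forms and the second as a collection of $(t+1)$-forms, with each user keeping one label throughout. Memory and load interpolate linearly, and (12) is unchanged. This proves (3).

Using the standard basis as the labels gives the same load in the centralized model. Together with Section III-A, this proves (4).

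Errors can also be avoided altogether if the broadcast length may vary. The server sends the requested file directly to each user whose label lies in the span of the earlier labels, and applies Lemma 6 to the others. By the sum in (12), this adds less than $\frac1{q-1}$ to the expected load.

## IV. Systems with Offline Users

In the hotplug model [8], the server fills the caches of $U\ge K$ known users. An arbitrary set of $K$ of them later becomes active, and the requirements of Definition 1 must hold for every such set.

**Theorem 7.** *For every $U\ge K$, the load $r_{K,\min(K,N)}(\tau)$ is achievable in the hotplug model with zero error. If $N\ge K$, this load is optimal among separable placements.*

*Proof.* Take a power of two $q\ge U$ and distinct $x_1,\dots,x_U\in\mathbb F_q$. Give user $u$ the label $(1,x_u,\dots,x_u^{K-1})$. Any $K$ labels form an invertible Vandermonde matrix, so Lemma 6 applies to every active set. Non-integer $\tau$ is handled as before. For the converse, fix one active set and apply Section III-A. ∎

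Thus the load does not depend on the number of offline users. At integer $\tau=t$, neither does the number $\binom Kt$ of symbols per file. Only the field size grows with $U$.

## V. Placements That Mix Files

Lemma 4 makes no assumption on the placement, and we used separability only to bound its left-hand side. In this section, we relax separability in two ways. Both results hold in the centralized and the decentralized model.

### A. Mixing Within Blocks

**Corollary 8.** *Partition the library into at least $K$ blocks of $g$ files each. Suppose that each cache consists of one component per block, given by an arbitrary function of that block and the user's label. Then the optimal load is $r_K(\tau)$.*

*Proof.* Separable placements have this form, so achievability follows from Theorem 3.

For the converse, regard each block as one file of $gF$ bits. A demand for blocks can be served by $g$ broadcasts, the $j$-th of which delivers the $j$-th file of every requested block. This gives a separable scheme with at least $K$ files and error probability at most $g\epsilon$. Its load and its cached fraction of the library are unchanged, so Section III-A applies. ∎

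### B. Arbitrary Placement with Request-Only Delivery

We call a delivery rule *request-only* if $X$ is a function of $A$, $d$ and the requested files. The scheme in Section III-B has this property.

**Theorem 9.** *Let $N\ge K$, and let $R^*_{\rm req}$ be the optimal load with arbitrary placement and request-only delivery. Then*
$$
r_K\Big(\frac{KM}{N-K+1}\Big)\le R^*_{\rm req}\le r_K\Big(\frac{KM}N\Big).
$$
*In particular, $R^*_{\rm req}\to r_K(\tau)$ as $N\to\infty$ with $K$ and $\mu$ fixed.*

*Proof.* The upper bound follows from Section III-B.

For the lower bound, each $X_i$ is now a function of $(V^K,A)$, so Lemma 4 applies with $\Omega=A$. Fix $n_1,\dots,n_{j-1}$. The remaining $N-j+1$ files are independent given $(V^{j-1},A)$, which implies
$$
\sum_{n\notin\{n_1,\dots,n_{j-1}\}}I(Z_k;W_n\mid V^{j-1},A)\le H(Z_k\mid A)\le M'.
$$
Thus the average of $I(Z_k;V_j\mid V^{j-1},A)$ over $n_j$ is at most $M'/(N-K+1)$.

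By the chain rule, the left-hand side of (6) is a sum of $K(K+1)/2$ such terms. We therefore obtain (9) with $KM/(N-K+1)$ in place of $\tau$. This gives the claim when that quantity is at most $K$, and otherwise the lower bound is zero. ∎

## VI. Unknown Number of Users

The uncoded placement of [2] does not depend on the number of users, whereas ours uses $K$ as the dimension of $E$. We now show that an upper bound on this number is enough to improve on uncoded placement, but that exact optimality requires more.

### A. Achievability Bound

**Corollary 10.** *Use the placement of Section III-B designed for $K$ users, with $\mu=t/K$ for an integer $t$. For every $k\le K$, this placement serves $k$ users at load $r_{K,\min(k,N)}(t)$, with error probability less than $\frac1{q-1}$. Moreover,*
$$
r_{K,\min(k,N)}(t)\le\sum_{i=1}^{\min(k,N)}(1-\mu)^i,
$$
*with strict inequality if $0<t<K$ and $\min(k,N)\ge2$.*

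*Proof.* The first claim follows from Lemma 6 and (12). The $i$-th term of (1) is zero if $i>K-t$, and otherwise it equals
$$
\prod_{j=0}^{i-1}\Big(1-\frac t{K-j}\Big)\le(1-\mu)^i.
$$
When $0<t<K$, the term with $i=2$ is strictly smaller than $(1-\mu)^2$. ∎

### B. Converse Bound

Call $(R_2,R_3)$ *jointly achievable* if, for every $\epsilon>0$, a single separable decentralized placement satisfies Definition 1 with load $R_2$ for two users and with load $R_3$ for three users.

**Theorem 11.** *If $N\ge3$, then every jointly achievable pair satisfies*
$$
R_2+2R_3\ge5-6\mu. \tag{13}
$$
*Consequently, for $\frac13<\mu<\frac23$, the optimal loads $r_2(2\mu)$ and $r_3(3\mu)$ are not jointly achievable.*

*Proof.* We use the units of Section III-A and condition throughout on the three labels. Define
$$
u=\frac1N\sum_{n}H(Z_{1,n}),\qquad \rho=\frac1N\sum_nH(W_n\mid Z_{1,n},Z_{2,n}).
$$
Then $u\le M'/N$, and $u$ is the same for every user because the labels are i.i.d.

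Choose three distinct files $V_1,V_2,V_3$, condition also on all other files, and let user $k$ request $V_k$. The averages below are over the choice of these three files.

For the two-user broadcast $X$, (5) gives
$$
\begin{aligned}
R_2+\epsilon&\ge I(X;V_1\mid Z_1)+H(X\mid Z_1,Z_2,V_1)\\
&\ge H(V_1\mid Z_1)+H(V_2\mid Z_1,Z_2,V_1)-2\delta.
\end{aligned}
$$
Averaging and using separability, we get
$$
R_2+\epsilon\ge1-u+\rho-2\delta. \tag{14}
$$

Now let $X$ be the three-user broadcast, and let $B=(V_1,V_2)$. Again by (5),
$$
H(X\mid Z_k,B)\le R_3+\epsilon-H(V_k\mid Z_k)+\delta\qquad(k=1,2),
$$
and
$$
H(X\mid B)\ge H(V_3\mid Z_3,B)-\delta.
$$
In addition, $I(X;Z_1\mid B)\le I(Z_2;Z_1\mid B)+H(X\mid Z_2,B)$, so
$$
H(X\mid B)\le H(X\mid Z_1,B)+H(X\mid Z_2,B)+I(Z_1;Z_2\mid B).
$$
By separability, the last term averages to $2u-1+\rho$, while $H(V_k\mid Z_k)$ and $H(V_3\mid Z_3,B)$ each average to $1-u$. Combining the three displays gives
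$$
2(R_3+\epsilon)\ge4-5u-\rho-3\delta. \tag{15}
$$
Adding (14) and (15) and letting $\epsilon\to0$ proves (13).

Finally, for $\frac13<\mu<\frac23$, we have $r_3(3\mu)=\frac53-2\mu$ and
$$
r_2(2\mu)=\max(2-3\mu,\,1-\mu)<\tfrac53-2\mu.
$$
This pair therefore violates (13). ∎

The bound (13) is tight in this range: by Lemma 6 and interpolation, the placement designed for $K=3$ gives $R_2=R_3=\frac53-2\mu$.

## VII. Conclusion

We have shown that users who fill their caches independently can attain the load of the centralized Maddah-Ali–Niesen scheme, for any number of users and any cache size. For $N\ge K$, this load is optimal among separable placements, and it is unaffected by offline users. Attaining it requires knowing how many users will be active, but not which ones.

Open problems include the exact separable tradeoff for $K>N$, the full region of jointly achievable loads when the number of users is unknown, and whether decentralization has any cost when both placement and delivery are unrestricted.
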